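\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cat}{\textnormal{Cat}}
\newcommand{\twocat}{\textnormal{2-Cat}}
\newcommand{\Ps}{\mathit{Ps}}
\newcommand{\ob}{\mathit{ob}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{conv}[equation]{Convention}

\begin{document}

\title{The Gray tensor product via sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourke and Gurski proved that the Gray tensor product of 2-categories is the middle term of a factorisation of the map from the funny tensor product to the cartesian product, and deduced that it underlies a closed symmetric monoidal structure. We give a short and elementary proof of their theorem. The universal property is verified directly on the middle term by means of a single formula, and the coherence axioms are inherited from a category of arrows.
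\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

For 2-categories $B$ and $C$, let $\Ps(B,C)$ be the 2-category of 2-functors, pseudonatural transformations and modifications. The Gray tensor product\footnote{Throughout we mean the pseudo version. Our argument uses the invertibility of the 2-cells involved, and makes no claim about the lax version.} $A\otimes B$ is characterised by a natural bijection between 2-functors $A\otimes B\to C$ and 2-functors $A\to\Ps(B,C)$. The basic theorem about it is that it makes the category $\twocat$ of small 2-categories and 2-functors into a closed symmetric monoidal category. One needs this in order to enrich over $(\twocat,\otimes)$, and so even to state the coherence theorem for tricategories \cite{GPS}.

The theorem has been reached in several ways. Gray worked from a presentation \cite{Gray74}, and treated coherence by means of braids \cite{Gray76}; a modern account by generators and relations is in \cite[Chapter 12]{JY}. Another route, outlined in the introduction of \cite{BG}, is to check by hand that $\Ps$ is a symmetric closed structure and then to appeal to \cite{DL}. A third begins with an observation of Lack, proved from the presentation in \cite{Gurski}: in the canonical factorisation
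\[
A\star B\xrightarrow{\ P\ }A\otimes B\xrightarrow{\ Q\ }A\times B
\]
of the map from the funny tensor product to the cartesian product, $P$ is invertible on underlying categories and $Q$ is locally full and faithful. Bourke and Gurski \cite[Theorem 3.16]{BG} derived this from the universal property, and showed that it determines the symmetric monoidal structure. They construct $A\otimes B$ using local presentability, handle $P$ using reflective factorisation systems, handle $Q$ using pseudolimits in a 2-category of pseudofunctors and icons, and obtain coherence from a theorem on Lawvere 2-theories. Later work which adopts the factorised description, such as \cite{Mellies,Taylor}, draws on their result.

Here we prove their theorem with none of these tools, and without a presentation of the 2-cells of $A\otimes B$. There are two ideas. The first is to start from the middle term of the factorisation, whose 2-cells are simply pairs $(\alpha,\beta)$, and to write down the 2-functors out of it. Its 1-cells are words in the 1-cells of $A$ and $B$. A 2-functor $A\to\Ps(B,C)$ provides for each word $w$ an isomorphism $\sigma_w$ in $C$ which sorts the letters, and the required 2-functor sends $(\alpha,\beta)\colon w\Rightarrow v$ to
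\[
\sigma_v^{-1}\circ\beta\alpha\circ\sigma_w .
\]
This settles the existence of $A\otimes B$ and the properties of $P$ and $Q$ all at once. The second is to put a monoidal structure on the category of \emph{all} factorisations. As that category embeds fully in a monoidal category of arrows, there are no coherence diagrams to chase.

The statements of Theorems \ref{thm:factor} and \ref{thm:main}, and the plan of deducing the second from the first, belong to \cite{BG}. Our proofs also contain some familiar ingredients. The one diagram in Lemma \ref{lem:sort} is the calculation by which a quasi-functor of two variables becomes a pseudofunctor on the product \cite{Gray74,GPS,FMS}. The category in that lemma is the underlying category of the pseudolimit of this pseudofunctor, and so is a one-dimensional remnant of the argument which \cite{BG} adapts from \cite{BKP}. Monoidal structures on comma categories are standard (see the appendix of \cite{KM}), as is the equivalence between arrows and their factorisations (see \cite[Section 5.2.8]{Lurie}).

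There are three sections. In the first we factor a comparison between two monoidal structures on an arbitrary category; we do not need, and do not treat, the extension to Lawvere 2-theories given in \cite{BG}. In the second we recall the three tensor products and the maps between them. In the third we prove the sorting lemma and deduce the theorem.

\section{Monoidal structures and factorisation systems}

In this section $C$ is a category, and $C^{\to}$ is the category whose objects are the morphisms of $C$ and whose morphisms are commutative squares.

\begin{Defi}
An \emph{orthogonal factorisation system} on $C$ is a pair $(\E,\M)$ of classes of morphisms, each containing the isomorphisms and closed under composition, with two properties. Every morphism has the form $m\circ e$ with $e\in\E$ and $m\in\M$. For such $e$ and $m$, every commutative square $m\circ u=v\circ e$ has exactly one \emph{diagonal}, meaning a morphism $d$ with $d\circ e=u$ and $m\circ d=v$.
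\end{Defi}

\begin{nota}
Let $k\colon\otimes_1\Rightarrow\otimes_2$ be a natural transformation between functors $C^2\to C$. For morphisms $u\colon x_1\to x_2$ and $v\colon y_1\to y_2$ we put
\[
u\cdot_k v=k\circ(u\otimes_1v)=(u\otimes_2v)\circ k\colon\ x_1\otimes_1y_1\to x_2\otimes_2y_2 .
\]
Applying $\otimes_1$ to domains and $\otimes_2$ to codomains makes $\cdot_k$ a functor $(C^{\to})^2\to C^{\to}$.
\end{nota}

\begin{Defi}
Let $(\otimes_i,I_i,a_i,l_i,r_i)$, for $i=1,2$, be monoidal structures on $C$. An \emph{oplax monoidal structure on the identity functor}, from the first to the second, consists of $k\colon\otimes_1\Rightarrow\otimes_2$ and $k_0\colon I_1\to I_2$ such that
\begin{gather*}
a_2\circ(k\otimes_21)\circ k=(1\otimes_2k)\circ k\circ a_1,\\
l_2\circ(k_0\otimes_21)\circ k=l_1,\qquad r_2\circ(1\otimes_2k_0)\circ k=r_1 .
\end{gather*}
Given braidings or symmetries $\tau_i$, it is \emph{braided} or \emph{symmetric} if $\tau_2\circ k=k\circ\tau_1$.
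\end{Defi}

These equations say exactly that the pairs
\begin{equation}\label{eq:pairs}
\begin{aligned}
(a_1,a_2)&\colon(u\cdot_kv)\cdot_kw\to u\cdot_k(v\cdot_kw), &\quad (l_1,l_2)&\colon k_0\cdot_ku\to u,\\
(\tau_1,\tau_2)&\colon u\cdot_kv\to v\cdot_ku, &\quad (r_1,r_2)&\colon u\cdot_kk_0\to u
\end{aligned}
\end{equation}
are morphisms of $C^{\to}$ whenever $u,v,w$ are identities. The same then holds for all $u,v,w$, by naturality of $a_1,l_1,r_1,\tau_1$. Since morphisms of $C^{\to}$ are composed and tensored componentwise, $(C^{\to},\cdot_k,k_0)$ is a monoidal category, and is braided or symmetric when $k$ is.

\begin{thm}[{\cite[Theorem 1.6]{BG}}]\label{thm:factor}
Let $(k,k_0)$ be an oplax monoidal structure on the identity functor from $(C,\otimes_1,I_1)$ to $(C,\otimes_2,I_2)$. Let $(\E,\M)$ be an orthogonal factorisation system with $\E$ closed under $\otimes_1$ and $\M$ closed under $\otimes_2$, and choose factorisations
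\[
x\otimes_1y\xrightarrow{\ e\ }x\otimes y\xrightarrow{\ m\ }x\otimes_2y,
\qquad
I_1\xrightarrow{\ e_0\ }I\xrightarrow{\ m_0\ }I_2
\]
of $k$ and $k_0$. Then $\otimes$ is a functor in a unique way making $e$ and $m$ natural, and $(\otimes,I)$ extends uniquely to a monoidal structure for which $(e,e_0)$ and $(m,m_0)$ are oplax monoidal structures on the identity. If $k$ is braided or symmetric, there is a unique braiding or symmetry on $\otimes$ for which $e$ and $m$ are so too.
\end{thm}

\begin{proof}
The first claim follows from the existence and uniqueness of diagonals.

Let $\F$ be the category of diagrams $X=(x_1\xrightarrow{p}x\xrightarrow{q}x_2)$ with $p\in\E$ and $q\in\M$. Its morphisms are the triples of maps making both squares commute. The functor $\F\to C^{\to}$ sending $(p,q)$ to $q\circ p$ is full and faithful, once more by the existence and uniqueness of diagonals. Give $\F$ the unit $(e_0,m_0)$ and the tensor product
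\[
(p,q)\cdot(p',q')=\bigl(x_1\otimes_1x_1'\xrightarrow{\ p\,\cdot_e\,p'\ }x\otimes x'\xrightarrow{\ q\,\cdot_m\,q'\ }x_2\otimes_2x_2'\bigr),
\]
acting componentwise on morphisms. This lies in $\F$ by the closure hypotheses. The functor $\F\to C^{\to}$ strictly preserves the tensor product and unit. Being full and faithful, it lifts the constraints \eqref{eq:pairs} uniquely to $\F$, where they are again natural, invertible and coherent. So $\F$ is monoidal, and is braided or symmetric when $k$ is.

The functor $\mu\colon\F\to C$ which picks out the middle component also strictly preserves the tensor product and unit, and it has a section $x\mapsto\bar x=(1_x,1_x)$. Define a natural isomorphism by $a_{x,y,z}=\mu(a_{\bar x,\bar y,\bar z})$, and define $l,r,\tau$ similarly. Every $X=(p,q)$ is joined to $\bar x$ by morphisms
\[
(p,q)\xrightarrow{\ (p,1,1)\ }(1_x,q)\xleftarrow{\ (1,1,q)\ }\bar x
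\]
which $\mu$ sends to identities. Naturality therefore gives $\mu(a_{X,Y,Z})=a_{x,y,z}$ for \emph{all} $X,Y,Z$ with middle objects $x,y,z$, and likewise for $l,r,\tau$. Hence each coherence axiom in $C$ is the image under $\mu$ of the same axiom in $\F$.

Finally, by \eqref{eq:pairs}, the associativity equations for $e$ and $m$ together say that $(a_1,a,a_2)$ is a morphism $(\bar x\cdot\bar y)\cdot\bar z\to\bar x\cdot(\bar y\cdot\bar z)$ of $\F$. Our $a$ has this property by construction, and it is the only one which does because $\F\to C^{\to}$ is faithful. The same applies to $l,r,\tau$.
\end{proof}

\section{The three tensor products}

We write $A_0$ for the underlying category of a 2-category $A$, and $\ob A$ for its set of objects, regarded as a discrete 2-category.

\begin{Defi}
The \emph{funny tensor product} $A\star B$ is the pushout in $\twocat$ of the inclusions
\[
A\times\ob B\longleftarrow\ob A\times\ob B\longrightarrow\ob A\times B .
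\]
The resulting 2-functors $(-,b)\colon A\to A\star B$ and $(a,-)\colon B\to A\star B$ will be called its \emph{axes}.
\end{Defi}

Thus to give a 2-functor $F\colon A\star B\to C$ is to give 2-functors $F(-,b)\colon A\to C$ and $F(a,-)\colon B\to C$ which agree on each pair $(a,b)$. For example, the inclusions of $A\times\{b\}$ and $\{a\}\times B$ give the natural comparison $K\colon A\star B\to A\times B$.

The functor $(-)_0\colon\twocat\to\Cat$ has a right adjoint, which places exactly one 2-cell between any two parallel 1-cells. It therefore preserves pushouts, and we obtain a natural isomorphism
\begin{equation}\label{eq:underlying}
(A\star B)_0\cong A_0\star B_0,
\end{equation}
where the right side is the corresponding pushout in $\Cat$. In particular, functors out of $(A\star B)_0$ may also be specified on the axes, and the objects of $A\star B$ are the pairs $(a,b)$.

By iteration, any bracketing of $A_1\star\dots\star A_n$ classifies the maps which are 2-functorial in each of the $n$ variables separately. Matching up axes thus gives $\star$ associativity, unit and symmetry isomorphisms, the unit being the terminal 2-category $1$. They are natural and coherent, and $K$ is a symmetric oplax monoidal structure on the identity from $\star$ to $\times$, because the two sides of each required equation agree on every axis.

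\begin{conv}
The letters $f,\alpha$ always denote 1-cells and 2-cells of $A$, and $g,\beta$ those of $B$. When a 2-functor $F\colon A\star B\to C$ is understood, we abbreviate $F(f,b)$ to $f$ and $F(a,g)$ to $g$, and similarly for 2-cells; the omitted object is determined by the source. So for $f\colon a\to a'$ and $g\colon b\to b'$ we have parallel 1-cells
\[
fg=F(f,b')F(a,g),\qquad gf=F(a',g)F(f,b).
\]
Horizontal composition is written as juxtaposition, and binds more tightly than vertical composition, which is written $\circ$.
\end{conv}

\begin{Defi}
An \emph{interchanger} on $F\colon A\star B\to C$ is a family of invertible 2-cells $\gamma_{f,g}\colon fg\Rightarrow gf$ in $C$ such that
\begin{enumerate}
\item[(I1)] $\gamma_{1,g}$ and $\gamma_{f,1}$ are identities;
\item[(I2)] $\gamma_{f'f,g}=\gamma_{f',g}f\circ f'\gamma_{f,g}$;
\item[(I3)] $\gamma_{f,g'g}=g'\gamma_{f,g}\circ\gamma_{f,g'}g$;
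\item[(I4)] $\gamma_{\tilde f,\tilde g}\circ\alpha\beta=\beta\alpha\circ\gamma_{f,g}$ for all $\alpha\colon f\Rightarrow\tilde f$ and $\beta\colon g\Rightarrow\tilde g$.
\end{enumerate}
\end{Defi}

A pair $(F,\gamma)$ is what Gray calls a quasi-functor of two variables, with invertible 2-cells. It is just a 2-functor $A\to\Ps(B,C)$ written out in components. Indeed, the value at $a$ is the 2-functor $F(a,-)$. The value at $f$ has components $F(f,b)$ and $\gamma_{f,g}$, and its pseudonaturality is the second half of (I1), together with (I3) and the case $\alpha=1$ of (I4). The value at $\alpha$ has components $F(\alpha,b)$, and the modification axiom is the case $\beta=1$ of (I4). These two cases imply (I4) in general. Lastly, 2-functoriality in $A$ amounts to that of each $F(-,b)$, the first half of (I1), and (I2). This identification is natural in $A$, $B$ and $C$.

\begin{Defi}
A \emph{Gray tensor product} $A\otimes B$ is a representing object for the functor $\twocat(A,\Ps(B,-))$. Equivalently, it comes with a 2-functor $P\colon A\star B\to A\otimes B$ and an interchanger $c$ on $P$ which are \emph{universal}: for every pair $(F,\gamma)$ there is a unique 2-functor $H$ with $HP=F$ and $H(c)=\gamma$.
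\end{Defi}

We do not assume that $A\otimes B$ exists. If it does, then since identity 2-cells form an interchanger on $K$, there is a unique $Q\colon A\otimes B\to A\times B$ with
\begin{equation}\label{eq:Q}
QP=K,\qquad Q(c)=1 .
\end{equation}
Restriction along $P$ forgets the 2-cell components of pseudonatural transformations, and restriction along $Q$ regards 2-natural transformations as pseudonatural ones. So $P$ and $Q$ are the maps of those names in \cite{BG}. As usual, representability makes $\otimes$ a functor, and $P$ and $Q$ are then natural in both variables.

\section{Sorting and the factorisation theorem}

Following \cite{BG}, we call a 2-functor \emph{boba} if it is bijective on objects and on arrows, and \emph{lff} if it is locally full and faithful. These two classes form an orthogonal factorisation system on $\twocat$. To factor $G\colon X\to Y$, keep the category $X_0$, and take as 2-cells $w\Rightarrow v$ the 2-cells $Gw\Rightarrow Gv$ of $Y$. In a square from a boba map to an lff map, the former prescribes the diagonal on underlying categories and the latter prescribes it on 2-cells. The remaining equations between 2-cells hold because they hold after applying the lff map.

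Fix $A$ and $B$, and factor $K$ in this way as
\[
A\star B\xrightarrow{\ E\ }T\xrightarrow{\ M\ }A\times B .
\]
For a 1-cell $w$ of $A\star B$, write $Kw=(f_w,g_w)$. Then $T_0=(A\star B)_0$, and a 2-cell $w\Rightarrow v$ of $T$ is a pair $(\alpha\colon f_w\Rightarrow f_v,\ \beta\colon g_w\Rightarrow g_v)$. If $Kw=Kv$, we call the pair of identities the \emph{canonical} 2-cell $w\Rightarrow v$. Canonical 2-cells are invertible and closed under both compositions. The canonical 2-cells $\kappa_{f,g}\colon fg\Rightarrow gf$ form an interchanger on $E$, since (I1)--(I4) hold after applying $M$.

Our goal is to show that $(E,\kappa)$ is universal. Think of $w$ as a word in the 1-cells of $A$ and $B$. The next lemma says that an interchanger gives a well-defined way of moving all the letters from $A$ to the right.

\begin{lem}\label{lem:sort}
Let $\gamma$ be an interchanger on $F\colon A\star B\to C$. There is a unique family of invertible 2-cells $\sigma_w\colon Fw\Rightarrow g_wf_w$, indexed by the 1-cells of $A\star B$, such that $\sigma_w$ is an identity when $w$ lies on an axis and
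\begin{equation}\label{eq:sort}
\sigma_{w'w}=g_{w'}\gamma_{f_{w'},g_w}f_w\circ\sigma_{w'}\sigma_w
\end{equation}
for all composable $w'$ and $w$.
\end{lem}

\begin{proof}
We define a category $D$ with objects the pairs $(a,b)$. An arrow $(a,b)\to(a',b')$ is a quadruple $(f,g,h,\sigma)$ consisting of 1-cells $f\colon a\to a'$, $g\colon b\to b'$ and $h\colon F(a,b)\to F(a',b')$, and an invertible 2-cell $\sigma\colon h\Rightarrow gf$. Composition is given by
\[
(f',g',h',\sigma')(f,g,h,\sigma)=(f'f,\ g'g,\ h'h,\ g'\gamma_{f',g}f\circ\sigma'\sigma).
\]
By (I1), the quadruples $(1,1,1,1)$ are identities. The two bracketings of a triple composite have last components $g''\theta f\circ\sigma''\sigma'\sigma$, where $\theta$ is respectively
\[
g'\gamma_{f''f',g}\circ\gamma_{f'',g'}f'g
\qquad\text{and}\qquad
\gamma_{f'',g'g}f'\circ f''g'\gamma_{f',g}.
\]
These are the two outer paths in the following diagram, the bottom row being $\gamma_{f'',g'g}f'$ by (I3).
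\[
\xymatrix@C=5.5em@R=3em{
f''g'f'g\ar[r]^{\gamma_{f'',g'}f'g}\ar[d]_{f''g'\gamma_{f',g}} &
g'f''f'g\ar[d]_{g'f''\gamma_{f',g}}\ar[dr]^{g'\gamma_{f''f',g}} & \\
f''g'gf'\ar[r]_{\gamma_{f'',g'}gf'} &
g'f''gf'\ar[r]_{g'\gamma_{f'',g}f'} & g'gf''f'
}
\]
The square commutes by the interchange law in $C$, and the triangle by (I2). So $D$ is a category.

By (I1), the assignments $f\mapsto(f,1,f,1)$ and $g\mapsto(1,g,g,1)$ are functorial on each axis. By \eqref{eq:underlying} they extend to a unique functor $(A\star B)_0\to D$. Its first three components are functors agreeing with $K$ and $F$ on the axes, so it has the form $w\mapsto(f_w,g_w,Fw,\sigma_w)$, and its functoriality is \eqref{eq:sort}. Conversely, any family as in the statement defines such an extension, which proves uniqueness.
\end{proof}

Two instances of \eqref{eq:sort} are
\begin{equation}\label{eq:two}
\sigma_{gf}=1,\qquad\sigma_{fg}=\gamma_{f,g}.
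\end{equation}

\begin{prop}\label{prop:universal}
Let $\gamma$ be an interchanger on $F\colon A\star B\to C$. There is a unique 2-functor $H\colon T\to C$ with $HE=F$ and $H(\kappa)=\gamma$.
\end{prop}

\begin{proof}
On underlying categories $H$ must agree with $F$. For a 2-cell $(\alpha,\beta)\colon w\Rightarrow v$, put
\begin{equation}\label{eq:H}
H(\alpha,\beta)=\sigma_v^{-1}\circ\beta\alpha\circ\sigma_w .
\end{equation}
This preserves identities and vertical composites, because $(\alpha,\beta)\mapsto\beta\alpha$ does. If $(\alpha',\beta')\colon w'\Rightarrow v'$ is horizontally composable with $(\alpha,\beta)$, then
\begin{align*}
\sigma_{v'v}\circ H(\alpha',\beta')H(\alpha,\beta)
&=g_{v'}\gamma_{f_{v'},g_v}f_v\circ\beta'\alpha'\beta\alpha\circ\sigma_{w'}\sigma_w
&&\text{by \eqref{eq:sort} and \eqref{eq:H}}\\
&=\beta'\beta\alpha'\alpha\circ g_{w'}\gamma_{f_{w'},g_w}f_w\circ\sigma_{w'}\sigma_w
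&&\text{by (I4)}\\
&=\sigma_{v'v}\circ H(\alpha'\alpha,\beta'\beta)
&&\text{by \eqref{eq:sort} and \eqref{eq:H}.}
\end{align*}
Cancelling $\sigma_{v'v}$ shows that $H$ is a 2-functor. As $\sigma$ is the identity on the axes, $HE$ and $F$ agree there, and so are equal. By \eqref{eq:two} we have $H(\kappa_{f,g})=\sigma_{gf}^{-1}\circ\sigma_{fg}=\gamma_{f,g}$.

Now let $H'$ be any 2-functor with $H'E=F$ and $H'(\kappa)=\gamma$, and let $s_w\colon w\Rightarrow g_wf_w$ be the canonical 2-cell of $T$. The family $s$ satisfies the conditions of Lemma \ref{lem:sort} for $(E,\kappa)$, since parallel canonical 2-cells are equal. So $H'(s)$ satisfies them for $(F,\gamma)$, and therefore $H'(s_w)=\sigma_w$. In $T$ we have $(\alpha,\beta)=s_v^{-1}\circ\beta\alpha\circ s_w$, as one sees by applying $M$. Applying $H'$ to this equation gives \eqref{eq:H}, and so $H'=H$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.16]{BG}}]\label{thm:main}
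The Gray tensor product of any two 2-categories $A$ and $B$ exists, and in the factorisation
\[
A\star B\xrightarrow{\ P\ }A\otimes B\xrightarrow{\ Q\ }A\times B
\]
of $K$, the 2-functor $P$ is boba and $Q$ is lff. The functor $\otimes$ extends uniquely to a symmetric monoidal structure on $\twocat$ for which $P$ and $Q$ are oplax monoidal structures on the identity functor. This structure is closed, with internal hom $\Ps(-,-)$, and $P$ and $Q$ are symmetric.
\end{thm}

\begin{proof}
By Proposition \ref{prop:universal} we may take $(A\otimes B,P,c)=(T,E,\kappa)$. Then $M$ satisfies \eqref{eq:Q}, so $Q=M$. This proves the first sentence.

Boba maps are closed under $\star$ by \eqref{eq:underlying}. Lff maps are closed under $\times$, since the hom-categories of a product are the products of the hom-categories. Thus Theorem \ref{thm:factor} applies, and the functor it produces is our $\otimes$ because $P$ and $Q$ are natural. We obtain a unique monoidal structure with unit $1$ for which $P$ and $Q$ are oplax monoidal, and a symmetry $\tau$ for which they are symmetric. The defining bijection $\twocat(A\otimes B,C)\cong\twocat(A,\Ps(B,C))$ says that the structure is closed.

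It remains to see that no other unit or symmetry is possible. For any $I$, the map $K\colon I\star1\to I\times1$ is invertible, and hence so are its two factors. A unit $I$ therefore satisfies $I\cong I\otimes1\cong1$, so is terminal. Let $\tau'$ be any symmetry on our monoidal structure. It agrees with $\tau$ when either variable is $1$, since every symmetry satisfies $l\circ\tau'_{A,1}=r$ and $r\circ\tau'_{1,A}=l$ \cite[Proposition 2.1]{JS}. Naturality with respect to all maps $1\to A$ and $1\to B$ then shows that $\tau'P$ and $\tau P$ agree on the axes, so are equal. Naturality with respect to $A\to1$ and $B\to1$ shows that $Q\tau'$ and $Q\tau$ have the same two projections, so are equal. Thus $\tau'$ and $\tau$ are diagonals of the same square from $P$ to $Q$, and $\tau'=\tau$.
\end{proof}

\end{document}
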